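\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amssymb}

\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\FM}{\mathfrak M}
\newcommand{\rt}{\mathfrak r}
\newcommand{\pr}{\mathrm p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\title{Arborescent Koszul-Tate resolutions from a single lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
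\noindent
For an ideal $\CI$ in a commutative algebra $\CO$, Hancharuk, Laurent-Gengoux
and Strobl proved that every projective resolution of $\CO/\CI$ extends to a
Koszul-Tate resolution generated by decorated trees. We give a short proof of
this theorem. Earlier proofs construct the differential by squaring a block
matrix, and then compute its homology by a second argument. Here one elementary
lemma about cycles does both, and the matrix computation disappears. The proof
is valid in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Consider an ideal $\CI$ of a commutative algebra $\CO$. One can resolve
$\CO/\CI$ as a module or as an algebra.
\begin{enumerate}
\item[i.] A free (projective) \emph{module resolution} $(\FM_\bullet,d)$ is an
exact sequence of $\CO$-modules
\begin{equation}\label{eq:res}
\cdots\xrightarrow{\ d\ }\FM_2\xrightarrow{\ d\ }\FM_1\xrightarrow{\ d\ }\CO
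\longrightarrow\CO/\CI\longrightarrow0
\end{equation}
in which all the $\FM_n$ are free (projective).
\item[ii.] A free (projective) \emph{Koszul-Tate resolution} is the graded
symmetric algebra $S(\CE)$ of a free (projective) $\CO$-module
$\CE=\bigoplus_{n\geq1}\CE_n$, together with a derivation $\delta$ of degree
$-1$ such that $\delta^2=0$, $H_0=\CO/\CI$, and $H_n=0$ for $n\geq1$.
\end{enumerate}

\noindent
Tate's method \cite{Tate} produces resolutions of the second kind by killing
homology one degree after another. It usually takes infinitely many steps, even
when \eqref{eq:res} is finite. Hancharuk, Laurent-Gengoux and Strobl
\cite{HLS} found a direct passage from i.\ to ii.; see also the thesis
\cite{H}, and \cite{HL,IMP} for applications. Their generators are rooted trees
with leaves decorated by $\FM_\bullet$. Their derivation $\delta_\psi$ depends on
a linear map $\psi$ from non-trivial trees to $\FM_\bullet$. The main theorem
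\cite[Theorem 2.28]{HLS} makes two assertions:
\begin{enumerate}
\item \emph{Existence:} there is a $\psi$ with $\delta_\psi^2=0$.
\item \emph{Exactness:} every such $\psi$ yields a Koszul-Tate resolution.
\end{enumerate}

\noindent
Most of the original proof is spent on existence. It writes $\delta_\psi$ as a
$3\times3$ block matrix and examines the entries of its square. The simplest
proof known to us is the later one by Ilten, Meazzini and Petracci
\cite[\S2.2]{IMP}, stated for free resolutions over a polynomial ring in
characteristic zero. It dispenses with trees, but keeps the matrix and translates
$\delta_\psi^2=0$ into six identities among its blocks. Both proofs then treat
exactness separately. This suggests the following question.

\begin{question}\label{q}
Can existence and exactness be obtained from one argument, without expanding
$\delta_\psi^2$ into components?
\end{question}

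\noindent
We show that they can. Every non-trivial tree is obtained by attaching a root to
a forest $x$, and $\delta_\psi$ sends that tree to $x$ plus a correction. For
$\delta_\psi^2=0$, the correction has to cancel the boundary of $x$. So what is
needed is a suitable primitive of the cycle $\delta_\psi x$. The argument for
exactness supplies precisely this primitive, and it only uses $\delta_\psi^2=0$
in the degrees already constructed.

\medskip\noindent
The construction and the theorem are due to \cite{HLS}. So is the reasoning in
Lemma \ref{lem:cycles} below, which is their exactness argument carried out in a
single degree. The point of view that only a recursion for the generators
matters, and not the shape of the trees, is that of \cite{IMP}. Alternating
between exactness and lifting is the classical pattern of \cite{Tate}. The
contribution of this note is the observation that the exactness argument also
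proves existence. No result of these papers is assumed.

\medskip\noindent
Section \ref{sec:main} contains the definitions and the complete proof. Section
\ref{sec:complexity} counts the choices involved and compares the proof with the
earlier ones. We first fix some conventions.

\begin{convention}
The algebra $\CO$ is commutative and unital, over a field of arbitrary
characteristic.\footnote{If $\CO$ has no unit, understand projectivity over its
unitalization $\CO^+$, apply the theorem to $\CI\subset\CO^+$, and replace
$\CO^+$ by $\CO$ in degree $0$.} Tensor products, linear maps and derivations are
over $\CO$. We fix a resolution \eqref{eq:res} and write
$\FM=\bigoplus_{n\geq1}\FM_n$. Subscripts on modules denote degrees.
\end{convention}

\begin{convention}
For a graded module $\CE$, the algebra $S(\CE)=\bigoplus_{k\geq0}S^k(\CE)$ is the
tensor algebra modulo the relations $a\otimes b=(-1)^{|a||b|}\,b\otimes a$. Its
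product is written $\odot$. Recall that a linear map $\CE\to S(\CE)$ of degree
$-1$ extends uniquely to a derivation $\delta$, and that $\delta^2$ is again a
derivation. Hence, if $\delta^2$ vanishes on some generators, it vanishes on the
subalgebra they generate.
\end{convention}

\section{From a module resolution to an arborescent Koszul-Tate resolution}
\label{sec:main}

\noindent
We recall from \cite{HLS} the graded algebra in Section \ref{sec:algebra} and the
derivation in Section \ref{sec:derivation}, where we also prove the lemma on
cycles. The theorem follows in Section \ref{sec:theorem}.

\subsection{The graded algebra: trees and forests}\label{sec:algebra}

We consider planar rooted trees in which every vertex has at least two children.
Leaves do not count as vertices. The \emph{trivial tree}, with one leaf and no
vertex, is allowed. Let $\CP$ be the direct sum, over all these trees, of one
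copy of $\FM^{\otimes\ell}$ for each tree with $\ell$ leaves. We view the tensor
factors as decorations of the leaves. The degree of a decorated tree is its
number of vertices plus the sum of the degrees of its decorations.

\begin{definition}
The module $\CT$ of \emph{decorated trees} is the quotient of $\CP$ by the
following relations: permuting the decorated subtrees that issue from one vertex
multiplies a tree by the Koszul sign of that permutation. We set
\[
\CA:=S(\CT),\qquad \CD:=S^{\geq2}(\CT),\qquad\text{so that}\qquad
\CA=\CO\oplus\CT\oplus\CD .
\]
\end{definition}

\noindent
The trivial trees form a copy of $\FM$, and $\CT=\FM\oplus\CT^{\geq2}$, where
$\CT^{\geq2}$ is spanned by the non-trivial trees. The module $\CD$ is spanned by
forests of at least two trees. Note that $\CD_0=\CD_1=0$, and that $\CD_n$ only
involves trees of degree less than $n$.

\begin{proposition}\label{prop:trees}
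Joining the trees of a forest at a new root defines an isomorphism
$\rt\colon\CD\to\CT^{\geq2}$ of degree $+1$. Thus
\begin{equation}\label{eq:rec}
\CT_{n+1}=\FM_{n+1}\oplus\rt(\CD_n)\qquad(n\geq0).
\end{equation}
If all the $\FM_n$ are free (projective), then so are all the $\CT_n$ and
$\CD_n$.
\end{proposition}

\begin{proof}
Deleting the root identifies the non-trivial part of $\CP$ with
$\bigoplus_{k\geq2}\CP^{\otimes k}$ and lowers the degree by one. The relations
at the other vertices turn $\CP^{\otimes k}$ into $\CT^{\otimes k}$. The
relations at the root then turn $\CT^{\otimes k}$ into $S^k(\CT)$. This proves
the first claim.

If a graded module $\CE$ is free, then each $S^k(\CE)_n$ is free, with a basis of
monomials. Since $S^k$ is a functor, it preserves retracts, so $S^k(\CE)_n$ is
projective when $\CE$ is. The second claim now follows by induction from
\eqref{eq:rec} and $\CD_n=S^{\geq2}(\CT_1\oplus\dots\oplus\CT_{n-1})_n$.
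\end{proof}

\subsection{The derivation $\delta_\psi$ and its cycles}\label{sec:derivation}

Let $\pr\colon\CA\to\CD$ be the projection along $\CO\oplus\CT$, and put
$h:=\rt\circ\pr$.

\begin{definition}\label{def:delta}
An \emph{arborescent operation} is a linear map $\psi\colon\CT^{\geq2}\to\FM$ of
degree $-1$. It determines a derivation $\delta=\delta_\psi$ of $\CA$, of degree
$-1$, by
\begin{equation}\label{eq:delta}
\delta a=da\quad(a\in\FM),\qquad\qquad
\delta(\rt x)=x-h\delta x-\psi(\rt x)\quad(x\in\CD).
\end{equation}
\end{definition}

\noindent
This is a recursion on the degree: for $x\in\CD_n$, the Leibniz rule expresses
$\delta x$ through the values of $\delta$ on trees of degree less than $n$. In
particular, the restriction of $\delta$ to $\CA_{\leq n}$ depends only on the
values of $\psi$ on trees of degree at most $n$. On non-trivial trees,
\eqref{eq:delta} reads $\delta=\rt^{-1}-\rt\,\pr\,\delta\,\rt^{-1}-\psi$, which
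is the definition given in \cite[\S2.2.2]{HLS}.

\medskip\noindent
The elements $da$, $h\delta x$ and $\psi(\rt x)$ all lie in $\CO\oplus\CT$.
Therefore, whatever $\psi$ is,
\begin{equation}\label{eq:unroot}
\pr\,\delta(a+\rt x)=x\qquad\text{for all }a\in\FM,\ x\in\CD .
\end{equation}

\begin{lemma}\label{lem:cycles}
Let $n\geq1$ and suppose that $\delta^2=0$ on $\CA_{n+1}$. Then every
$z\in\CA_n$ with $\delta z=0$ satisfies
\[
z-\delta hz\in d(\FM_{n+1}).
\]
\end{lemma}

\begin{proof}
Put $w=z-\delta hz$. It is a cycle, because $hz\in\CA_{n+1}$. By
\eqref{eq:unroot} we have $\pr\,\delta hz=\pr z$, so $\pr w=0$. Hence
$w=a+\rt y$ with $a\in\FM_n$ and $y\in\CD$. By \eqref{eq:unroot} again,
$y=\pr\,\delta w=0$. So $w$ is a $d$-cycle in $\FM_n$, and it is a $d$-boundary
because \eqref{eq:res} is exact.
\end{proof}

\subsection{The main theorem}\label{sec:theorem}

\begin{theorem}[{\cite[Theorem 2.28]{HLS}}]\label{thm:main}
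Let $\CI$ be an ideal of $\CO$, and let $(\FM_\bullet,d)$ be a free (projective)
module resolution of $\CO/\CI$.
\begin{enumerate}
\item Some arborescent operation $\psi$ satisfies $\delta_\psi^2=0$.
\item For every such $\psi$, the pair $(S(\CT),\delta_\psi)$ is a free
(projective) Koszul-Tate resolution of $\CO/\CI$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We choose $\psi$ degree by degree. Since $\CT_{\leq2}=\FM_{\leq2}$, we have
$\delta^2=0$ on $\CA_{\leq2}$ for any $\psi$. Let $n\geq2$, and suppose that
$\psi$ has been chosen on trees of degree at most $n$ so that $\delta^2=0$ on
$\CA_{\leq n}$. Later choices do not alter $\delta$ on $\CA_{\leq n}$.

For $x\in\CD_n$, the element $\delta x$ is a cycle of degree $n-1\geq1$. By Lemma
\ref{lem:cycles}, the linear map $x\mapsto\delta x-\delta h\delta x$ takes
$\CD_n$ into $d(\FM_n)$. As $\CD_n$ is projective, this map lifts to $\FM_n$.
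In other words, we can choose $\psi$ on $\rt(\CD_n)$ so that
\begin{equation}\label{eq:lift}
d\,\psi(\rt x)=\delta x-\delta h\delta x\qquad\text{for all }x\in\CD_n .
\end{equation}
In view of \eqref{eq:delta}, this equation says exactly that
$\delta^2(\rt x)=0$. On $\FM_{n+1}$ we have $\delta^2=d^2=0$. So $\delta^2$
vanishes on $\CT_{\leq n+1}$ by \eqref{eq:rec}, and hence on $\CA_{\leq n+1}$.
This completes the induction.

\medskip\noindent
(2) If $\delta^2=0$, then Lemma \ref{lem:cycles} writes each cycle $z$ of
positive degree as $\delta(hz+a)$ with $a\in\FM$. Since $\CA_1=\FM_1$, the
homology in degree $0$ is $\CO/d(\FM_1)=\CO/\CI$. Finally, $\CT$ is free
(projective) by Proposition \ref{prop:trees}.
\end{proof}

\noindent
This answers Question \ref{q}.

\section{Complexity of the construction and of its proof}\label{sec:complexity}

\subsection{The lifting problems}

The only choices in the proof are the solutions of \eqref{eq:lift}. They are
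unconstrained, in that any solution in one degree can be continued to all higher
degrees. The first instances of \eqref{eq:lift} are familiar.

\begin{example}
For $a,b\in\FM$, write $a\star b:=\psi(\rt(a\odot b))$, and take $x=a\odot b$.
If $a,b\in\FM_1$, then $h\delta x=0$, and \eqref{eq:lift} becomes
\[
d(a\star b)=(da)\,b-(db)\,a .
\]
If $a\in\FM_1$ and $b\in\FM_2$, then $\delta x=(da)\,b-a\odot db$ and
$\delta h\delta x=-a\odot db+a\star db$. The two forests cancel, as Lemma
\ref{lem:cycles} predicts, and \eqref{eq:lift} becomes
\[
d(a\star b)=(da)\,b-a\star db .
\]
Both equations are the Leibniz rule for $\star$.
\end{example}

\noindent
The finiteness property that motivates the construction
\cite[Theorem 5.1]{HLS} can be read off as well.

\begin{corollary}
Let $N\geq1$ and suppose that $\FM_n=0$ for all $n>N$. Then an operation $\psi$
with $\delta_\psi^2=0$ is found by solving at most $N-1$ linear lifting problems.
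\end{corollary}

\begin{proof}
For each $n\geq2$, Equation \eqref{eq:lift} asks for one map $\CD_n\to\FM_n$, and
it has a solution. For $n>N$ that solution is necessarily zero.
\end{proof}

\subsection{Comparison with the earlier proofs}

To solve \eqref{eq:lift}, one needs two facts about its right-hand side: it lies
in $\FM$, and it is closed under $d$.

\medskip\noindent
In \cite{HLS}, the first fact is Proposition 2.24, proved by squaring the matrix
of $\delta_\psi$ and showing that the unwanted entries cancel. The second is
Lemma 2.26. In \cite[\S2.2]{IMP}, both are extracted from the six block
identities, which are carried through the induction. Each paper then gives a
further argument for the homology.

\medskip\noindent
Here both facts, and the vanishing of the homology, are instances of Lemma
\ref{lem:cycles}. That lemma uses nothing about $\delta_\psi$ beyond
\eqref{eq:unroot} and $\delta_\psi|_{\FM}=d$, and the induction carries no
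hypothesis other than $\delta_\psi^2=0$. In addition, Proposition
\ref{prop:trees} replaces the averaging over permutations in
\cite[Proposition 2.3]{HLS} by a retract argument. This is why no assumption on
the characteristic is needed.

\end{document}
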